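# Finite sets, finite sequences and the power set without choice: a short proof of the Halbeisen–Shelah classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halbeisen and Shelah determined all relations that can hold in ZF between the sizes of an infinite set, its finite subsets, its injective finite sequences, its finite sequences and its power set. We give a short, complete proof, including the parts they quote from their earlier work. The impossible relations are all excluded by examining the Boolean algebra of ordinal definable subsets. The possible ones are realized in three textbook permutation models and a planar version of one of them.

## 1. The theorem

Write $X\le Y$ if $X$ injects into $Y$, and $X\approx Y$ if there is a bijection. Write $X<Y$ if $X\le Y$ and $X\not\approx Y$, and $X\parallel Y$ if neither set injects into the other.

Let $\mathrm{fin}(A)$, $\mathrm{inj}(A)$, $\mathrm{seq}(A)$ and $[A]^2$ denote the sets of finite subsets, injective finite sequences, finite sequences and two-element subsets of $A$. A relation is *possible* if it is consistent with ZF that some infinite set $A$ satisfies it. We assume throughout that ZF is consistent.

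**Main Theorem** (Halbeisen–Shelah [HS01, §9]).

**(I)** *The possible relations between a row entry and a column entry are exactly the following.*

| | $\mathrm{fin}(A)$ | $\mathrm{inj}(A)$ | $\mathrm{seq}(A)$ | $\mathcal P(A)$ |
|---|---|---|---|---|
| $A$ | $\approx,\ <$ | $\approx,\ <$ | $\approx,\ <$ | $<$ |
| $\mathrm{fin}(A)$ | | $\approx,\ <,\ >,\ \parallel$ | $\approx,\ <,\ >,\ \parallel$ | $<$ |
| $\mathrm{inj}(A)$ | | | $\approx,\ <$ | $<,\ >,\ \parallel$ |
| $\mathrm{seq}(A)$ | | | | $<,\ >,\ \parallel$ |

**(II)** *If $\mathrm{inj}(A)$, $\mathrm{seq}(A)$ and $\mathcal P(A)$ are pairwise comparable, the possible arrangements are exactly*
$$\mathrm{inj}\approx\mathrm{seq}<\mathcal P,\qquad \mathrm{inj}<\mathrm{seq}<\mathcal P,\qquad \mathrm{inj}<\mathcal P<\mathrm{seq},\qquad \mathcal P<\mathrm{inj}<\mathrm{seq}.$$

We deduce this from the next two theorems. They also contain the longer chains and the relation $A^2<[A]^2$ obtained in [HS01, §§7.3–7.4].

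**Theorem A** (ZF). *Let $A$ be infinite.*

1. $\mathrm{fin}(A)<\mathcal P(A)$.
2. *If $\omega\le\mathcal P(A)$, then $\mathcal P(A)\not\le\mathrm{seq}(A)$.*
3. $\mathrm{seq}(A)\not\approx\mathcal P(A)$.
4. $\mathrm{inj}(A)\not\approx\mathcal P(A)$.

**Theorem B.** *Each of the following is possible.*

- (a) $\mathrm{fin}(A)\not\le\mathrm{seq}(A)$ *and* $\mathrm{inj}(A)\not\le\mathcal P(A)$.
- (b) $\mathrm{inj}(A)<\mathrm{seq}(A)<[A]^2\le\mathrm{fin}(A)<\mathcal P(A)$, *and hence* $A^2<[A]^2$.
- (c) $A<\mathrm{fin}(A)<\mathcal P(A)<\mathrm{inj}(A)<\mathrm{seq}(A)$.
- (d) $A<\mathrm{fin}(A)<\mathrm{inj}(A)<\mathcal P(A)<\mathrm{seq}(A)$.

### Previous proofs

The paper [HS01] takes the ZF results from [HS94]; see also the book [H17]. Those proofs follow Specker's method of building transfinite sequences until Hartogs' theorem is contradicted. Kanamori and Pincus [KP] gave a short proof of A(2) under the stronger hypothesis $\omega\le A$. Generalizations are given in [S17, SY].

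The hardest part is A(4). Its proof in [HS94] combines a recursion that may stop and be restarted, an analysis of "good" sets, and an induction on congruences modulo $2^k$. I know of no simpler published proof.

On the consistency side, [HS01] uses the basic Fraenkel and ordered Mostowski models together with three specially built models:

- a recursive tower of atoms and groups, from [HS94], for $\mathrm{seq}(A)<\mathrm{fin}(A)$;
- a second tower, with a Ramsey argument, for $A^2<[A]^2$;
- a Fraïssé limit with relations of every arity, for (d).

Halbeisen [H18] later obtained $\mathrm{seq}(A)<[A]^2$. Further specially built models appear in [HPSS].

### What is new

The statements are known. The contribution is the following simplification of their proofs.

1. **One device proves Theorem A.** We consider the algebra of subsets of $A$ that are ordinal definable from a hypothetical map. If it is infinite, one diagonalization suffices and no transfinite sequence has to be built. If it is finite, we count. The counting keeps the outline of [HS94], in which a minimal extension is too small for a 2-adic gap. The recursion, the good sets and the congruence induction all disappear.
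2. **Both towers and the Ramsey argument are unnecessary.** Statement (b) holds in the second Fraenkel model, by an argument with two transpositions.
3. **Two linear orders replace the infinite language.** Statements (c) and (d) are the cases of dimension 1 and 2 of a single construction.

The arguments for (a) and (c) are streamlined versions of those in [HS94, HS01]. Beyond elementary set theory, we use only the basic properties of ordinal definability and permutation models, and the Jech–Sochor theorem. These are stated below. No result of [HS94] or [HS01] is assumed.

## 2. Preliminaries

A set $X$ is *Dedekind finite* if $\omega\not\le X$. Equivalently, $X$ does not inject into a proper subset of itself. A well-orderable subset of such a set is finite. We need three standard observations about an infinite set $A$; compare [SY, §2].

**(E1)** $\omega\times\mathrm{seq}(A)\le\mathrm{seq}(A)$.

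Fix $a\ne b$ in $A$. Send $(m,s)$ to $m$ copies of $a$, followed by $b$, followed by $s$.

**(E2)** $\mathrm{seq}(\mathrm{seq}(A))\le\omega\times\mathrm{inj}(A)$.

Given a sequence of sequences, list the elements of $A$ occurring in it in order of first occurrence. Replacing each element by its position in the list gives a member of the countable set $\mathrm{seq}(\mathrm{seq}(\omega))$. This member and the list determine the original sequence.

**(E3)** *If $A$ is Dedekind finite, so is $\mathrm{inj}(A)$, and hence $\mathrm{inj}(A)<\mathrm{seq}(A)$.*

An $\omega$-sequence of distinct injective sequences involves infinitely many elements of $A$. Listing them in order of first occurrence would give $\omega\le A$. The last assertion follows because $\omega\le\mathrm{seq}(A)$.

### Ordinal definability

Let $\mathrm{OD}_p$ be the class of sets definable from the single parameter $p$ and finitely many ordinals. Several subscripts stand for a tuple of parameters. The following are standard facts of ZF; see [MS] and [J03, Ch. 13].

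**(O1)** The relation $x\in\mathrm{OD}_p$ is expressed by a formula. Every set definable from members of $\mathrm{OD}_p$ is in $\mathrm{OD}_p$. In particular, a finite sequence is in $\mathrm{OD}_p$ if and only if all its entries are.

**(O2)** A single formula defines, for every $p$, an injection $r_p:\mathrm{OD}_p\to\mathrm{Ord}$. (Send $x$ to the least code of a definition of $x$ in some $V_\alpha$ from $p$ and ordinals.)

**(O3)** For every infinite ordinal $\alpha$ there is an ordinal definable injection $\mathrm{seq}(\alpha)\to\alpha$. (There is one in $L$, and constructible sets are ordinal definable.)

## 3. Proof of Theorem A

### 3.1. An infinite algebra

**Proposition 1.** *If $\omega\le\mathcal P(A)$, then $\mathcal P(A)\not\le\mathrm{seq}(\mathrm{fin}(A))$.*

*Proof.* Suppose $e:\omega\to\mathcal P(A)$ and $f:\mathcal P(A)\to\mathrm{seq}(\mathrm{fin}(A))$ are injections. In this proof, *definable* means belonging to $\mathrm{OD}_{e,f}$.

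Let $B$ be the Boolean algebra of definable subsets of $A$, and let $I=B\cap\mathrm{fin}(A)$. The algebra $B$ is infinite, since it contains every $e(n)$. It has a definable well-order by (O2), and $f$ maps $B$ into $\mathrm{seq}(I)$ by (O1).

*Claim. There are an infinite definable family $R\subseteq B$ of pairwise disjoint nonempty sets and a definable injection $I\to\mathrm{seq}(R)$.*

The minimal nonempty members of $I$ are pairwise disjoint, and each member of $I$ is a finite union of them. If there are infinitely many, let $R$ consist of them. Send each member of $I$ to the increasing list of the members of $R$ that it includes.

Otherwise $I$ is finite, so any infinite definable family $R\subseteq B$ of disjoint nonempty sets will do. We find one as in Kuratowski's classical lemma. Call $Y\in B$ *large* if it has infinitely many subsets in $B$. A large set splits into two nonempty members of $B$, at least one of which is large. Put $Y_0=A$, and let $Y_{n+1}$ be the first large proper subset of $Y_n$. Then $R=\{Y_n\setminus Y_{n+1}:n<\omega\}$ proves the claim.

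Since $R$ is infinite and definably well-ordered, (O3) gives a definable injection $\mathrm{seq}(R)\to R$. Thus $I$ injects definably into $R$, and we obtain a definable injection
$$j:\ B\longrightarrow\mathrm{seq}(I)\longrightarrow\mathrm{seq}(R)\longrightarrow R.$$
The set
$$D=\bigcup\{\,j(X):X\in B,\ j(X)\not\subseteq X\,\}$$
is definable, so $D\in B$. The sets $j(X)$ are nonempty, and they are disjoint for distinct $X$. Hence $j(D)\subseteq D$ if and only if $j(D)\not\subseteq D$, a contradiction. ∎

*Proof of A(1)–(3).* Both $\mathrm{fin}(A)$ and $\mathrm{seq}(A)$ inject into $\mathrm{seq}(\mathrm{fin}(A))$. So Proposition 1 gives (2), and (3) follows because $\omega\le\mathrm{seq}(A)$. An injection of $\mathcal P(A)$ into its proper subset $\mathrm{fin}(A)$ would give $\omega\le\mathcal P(A)$ and so contradict Proposition 1. This proves (1). ∎

### 3.2. A finite algebra

Put $(x)_j=x(x-1)\cdots(x-j+1)$, with $(x)_0=1$. The number of injective sequences from an $n$-element set is
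$$a_n=\sum_{j\ge0}(n)_j .$$
The next lemma is the arithmetic fact behind [HS94]. We prove it by the uniqueness argument from Hensel's lemma.

**Lemma 2.** *If $k\ge1$ and $2^k$ divides both $a_m$ and $a_n$, then $2^k$ divides $m-n$.*

*Proof.* If $n$ is even, then $a_n$ is odd. So $m$ and $n$ are both odd. Take $N\ge m,n,3$ and let $P(x)=\sum_{j=0}^N(x)_j$. Write $P(x)-P(y)=(x-y)Q(x,y)$ with $Q\in\mathbb Z[x,y]$. Modulo 2,
$$Q(m,n)\equiv Q(1,1)=P'(1)=1+\sum_{j=2}^N(-1)^j(j-2)!\equiv 1 .$$
So $a_m-a_n=P(m)-P(n)$ is $m-n$ times an odd number. ∎

*Proof of A(4).* Suppose $f:\mathcal P(A)\to\mathrm{inj}(A)$ is a bijection. By A(2), $\mathcal P(A)$ is Dedekind finite, and hence so is $A$. For any parameter $p$, put
$$E(p)=A\cap\mathrm{OD}_{f,p},\qquad B(p)=\mathcal P(A)\cap\mathrm{OD}_{f,p}.$$
These sets are well-orderable, hence finite. By (O1), $B(p)$ is a Boolean algebra and $f$ maps it onto $\mathrm{inj}(E(p))$. Therefore
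$$a_{|E(p)|}=|B(p)|\in\{2,4,8,\dots\}.\tag{$*$}$$
We find two sets $E(p)$ whose sizes are too close for Lemma 2.

*Step 1: a base.* Let $F$ be the union of the finite members of $B(\emptyset)$. This is a finite set definable from $f$. Let $s$ enumerate it without repetition.

Any two such enumerations differ by a permutation of a natural number, so they give the same algebra $B(s)$. Hence the union $F'$ of the finite members of $B(s)$ is definable from $f$ alone. Thus $F'$ is a finite member of $B(\emptyset)$, and $F'\subseteq F$. We have shown:

> Every finite member of $B(s)$ is a subset of $F$. In particular, $E(s)=F$.

*Step 2: a minimal extension.* For $y\in A\setminus F$, put $T_y=E(s,y)\setminus F$, a finite set containing $y$. Since $A$ is infinite, we can choose $x\in A\setminus F$ with $|T_x|$ least. Let $T=T_x$. If $y\in T$, then $T_y\subseteq T$ by (O1). So minimality gives
$$T_y=T\quad\text{for all }y\in T .$$

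We have $T\in B(s,x)$, so all entries of $f(T)$ lie in $E(s,x)=F\cup T$. By Step 1, $T\notin B(s)$, so they do not all lie in $F$. Thus some entry $z$ of $f(T)$ lies in $T$. Since $z\in\mathrm{OD}_{f,T}$, we get
$$T=T_z\subseteq\mathrm{OD}_{f,s,z}\subseteq\mathrm{OD}_{f,s,T}.$$

*Step 3: the extension is small.* Define
$$\rho(y)=r_{f,s,T_y}(y)\qquad\text{for those }y\in A\setminus F\text{ with }y\in\mathrm{OD}_{f,s,T_y}.$$
The ordinal-valued function $\rho$ is definable from $f$ and $s$, so each of its fibres belongs to $B(s)$. By Step 2, $\rho$ is defined on $T$ and agrees there with the injection $r_{f,s,T}$. Hence $B(s)$ has at least $|T|$ nonempty members.

Write $n=|F|$, $t=|T|$ and $|B(s)|=2^k$. We have shown that $0<t<2^k$. By $(*)$, $a_n=2^k$ with $k\ge1$, and $a_{n+t}=|B(s,x)|$ is a larger power of 2. Lemma 2 now gives $2^k\mid t$, a contradiction. ∎

## 4. Proof of Theorem B

Work in set theory with atoms and choice, and let $G$ be a group of permutations of the set $U$ of atoms. A finite set $E\subseteq U$ *supports* an object if every $\pi\in G$ that fixes $E$ pointwise fixes that object. The hereditarily finitely supported objects form a *permutation model* [J73, Ch. 4]. A function $g$ between $G$-invariant sets is supported by $E$ exactly when $g(\pi x)=\pi g(x)$ for all $x$ and all such $\pi$.

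The Jech–Sochor theorem [J73, Thm. 6.1] says that, for each ordinal $\alpha$, the iterated power set $\mathcal P^\alpha(U)$ of a permutation model is $\in$-isomorphic to $\mathcal P^\alpha(\tilde U)$ for some set $\tilde U$ in a model of ZF. Taking $\alpha=\omega+\omega$ transfers every assertion below about the existence or nonexistence of an injection. We apply Theorem A after this transfer.

### 4.1. The basic Fraenkel model: (a)

Let $A$ be a countably infinite set of atoms, and let $G$ be its full symmetric group.

Suppose $E$ supports an injection $g:\mathrm{fin}(A)\to\mathrm{seq}(A)$. Take distinct $a,b\notin E$. The transposition $(a\,b)$ fixes $\{a,b\}$, so it fixes the sequence $g(\{a,b\})$. Hence $b$ does not occur in that sequence. Take $c\notin E\cup\{a,b\}$ that does not occur in it either. Applying $(b\,c)$ gives $g(\{a,c\})=g(\{a,b\})$, a contradiction.

Suppose $E$ supports an injection $g:\mathrm{inj}(A)\to\mathcal P(A)$. We may assume $n=|E|\ge5$. The $n!$ enumerations of $E$ go to sets supported by $E$. Such a set either includes or misses $A\setminus E$, so there are only $2^{n+1}<n!$ of them, a contradiction. ∎

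### 4.2. The second Fraenkel model: (b)

Let $U$ be the union of disjoint pairs $P_0,P_1,\dots$, and let $G$ consist of the permutations that preserve each pair. The sequence of pairs is in the model. The set $U$ is Dedekind finite there, because a sequence of atoms supported by $E$ takes its values in the finitely many pairs that meet $E$.

Our witness is
$$A=\mathrm{inj}(U).$$
(A set of sequences of atoms also serves as a witness in [SY], in the basic Fraenkel model.) Applying (E3) twice gives $\mathrm{inj}(A)<\mathrm{seq}(A)$.

By (E2), $\mathrm{seq}(A)\le\omega\times A$. Moreover $\omega\times A\le[A]^2$, by the map
$$(n,s)\longmapsto\{\,s^\frown x:x\in P\,\},$$
where $P$ is the $n$th pair among those disjoint from the range of $s$. The image determines $s$, then $P$, then $n$. Thus $\mathrm{seq}(A)\le[A]^2$.

Suppose $E$ supports an injection $g:[A]^2\to\mathrm{seq}(A)$. Choose two of the pairs, $\{a,a'\}$ and $\{b,b'\}$, disjoint from $E$. Put
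$$\sigma=(a\,a'),\qquad\tau=(b\,b'),\qquad u=\{\langle a,b\rangle,\langle a',b'\rangle\}.$$
The permutation $\sigma\tau$ fixes $u$, so it fixes $g(u)$. Since $g(u)$ is a sequence of sequences of atoms, none of $a,a',b,b'$ occurs in it. Hence $g(\sigma u)=\sigma g(u)=g(u)$. But $\sigma u\ne u$, a contradiction.

So $\mathrm{seq}(A)<[A]^2\le\mathrm{fin}(A)$, and A(1) completes the chain. ∎

### 4.3. The line and the plane: (c) and (d)

Let $d\in\{1,2\}$. Identify the set $A$ of atoms with a countable dense subset of $\mathbb R^d$ on which each coordinate projection is injective. For example, take
$$\mathbb Q\quad(d=1),\qquad\{(p+q\sqrt2,\ p-q\sqrt2):p,q\in\mathbb Q\}\quad(d=2).$$
Let $G$ be the group of permutations of $A$ that preserve each of the $d$ coordinate orders. For $d=1$ this gives the ordered Mostowski model. For $d=2$ the structure is the generic permutation of [C]. All topological arguments below take place outside the model.

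For finite $E\subseteq A$, let
$$L(E)=\{x\in\mathbb R^d:x_i=e_i\text{ for some }e\in E\text{ and some }i\}.$$
Then $A\cap L(E)=E$. If $|E|=n$, the complement of $L(E)$ consists of $(n+1)^d$ open boxes, the *cells* of $E$.

Every cell meets $A$. So, by back-and-forth, every finite partial injection of $A$ that preserves the orders extends to a member of $G$. Consequently, $E$ supports $X\subseteq A$ if and only if $X$ is *constant* on each cell $C$ of $E$, meaning that $X$ includes or misses $A\cap C$.

It follows that $E$ supports exactly $2^{n+(n+1)^d}$ subsets of $A$. We number them in a $G$-invariant way: list the points of $E$ by first coordinate, then list the cells lexicographically, and read membership as a binary numeral.

**Lemma 3.** *Every $X\subseteq A$ in the model has a least support, $\mathrm{supp}(X)$.*

*Proof.* Let $\partial X=\overline X\cap\overline{A\setminus X}$, with closures taken in $\mathbb R^d$. The two closures cover $\mathbb R^d$, so $X$ is constant on every connected set that misses $\partial X$. Also, because cells are open,
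$$\partial X\subseteq L(E)\quad\text{whenever }E\text{ supports }X.\tag{$**$}$$

Let $E$ and $F$ support $X$, and let $C$ be a cell of $E\cap F$. Put $Z=C\cap L(E)\cap L(F)$. If $d=1$, then $Z$ is empty. If $d=2$, it consists of finitely many crossings of a horizontal line with a vertical line, none of them in $A$. In both cases $C\setminus Z$ is connected, includes $A\cap C$, and misses $\partial X$. So $X$ is constant on $C$.

Thus $E\cap F$ supports $X$. A support of minimum size is therefore included in every support. ∎

The map $X\mapsto\mathrm{supp}(X)$ commutes with $G$, so it is in the model. We now give the required injections.

**Both dimensions.** Taking singletons, and listing finite sets by first coordinate, gives injections
$$A\to\mathrm{fin}(A)\to\mathrm{inj}(A),$$
neither of which is onto. A set $X\subseteq A$ is determined by $\mathrm{supp}(X)$ together with its number among the sets that $\mathrm{supp}(X)$ supports. So (E1) gives
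$$\mathcal P(A)\le\omega\times\mathrm{fin}(A)\le\mathrm{seq}(A).$$

**Dimension 1: $\mathcal P(A)\le\mathrm{inj}(A)$.** Fix a set $K$ of ten atoms. Given $X$, let $E=K\cup\mathrm{supp}(X)$ and $n=|E|$. If $X$ is the $m$th set supported by $E$, send $X$ to the lexicographically $m$th enumeration of $E$. This enumeration exists because $2^{2n+1}\le n!$ for $n\ge10$. It determines $E$ and $m$, and hence $X$. The map is supported by $K$.

**Dimension 2: $\mathrm{inj}(A)\le\mathcal P(A)$.** We draw a sequence as a permutation matrix. Let $s=\langle s_1,\dots,s_n\rangle$ be injective, with range $E$. The cells of $E$ form a grid, whose rows we number $0,\dots,n$ from the bottom. For $1\le j\le n$, let $C_j$ be the cell in row $j$ immediately to the right of the vertical line through $s_j$. Put
$$X_s=A\cap(C_1\cup\dots\cup C_n).$$
The set $E$ supports $X_s$, and the map $s\mapsto X_s$ commutes with $G$.

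The cell immediately to the left of $C_j$ misses $X_s$. So $\partial X_s$ includes a segment of the vertical line through $s_j$. By $(**)$, every support of $X_s$ contains an atom on that line, and the only such atom is $s_j$. Hence $\mathrm{supp}(X_s)=E$. Thus $X_s$ determines the grid, then each $C_j$, and then each $s_j$. The map is therefore injective.

**Strictness.** In both dimensions $\mathcal P(A)\le\mathrm{seq}(A)$, so $A$ is Dedekind finite by A(2). By (E3), $\mathrm{inj}(A)$ is Dedekind finite, and so
$$A<\mathrm{fin}(A)<\mathrm{inj}(A)<\mathrm{seq}(A).$$
The inequalities involving $\mathcal P(A)$ are strict by Theorem A. This proves (c) for $d=1$ and (d) for $d=2$. ∎

## 5. Proof of the Main Theorem

**(I)** We always have $A\le\mathrm{fin}(A)\le\mathcal P(A)$ and $A\le\mathrm{inj}(A)\le\mathrm{seq}(A)$. Together with Theorem A and the Cantor–Bernstein theorem, this excludes every relation not in the table. The listed relations are realized as follows.

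- The set $A=\omega$ gives every entry $\approx$.
- B(c) gives every entry $<$, and the two entries $>$ in the last column.
- B(b) gives the other two entries $>$.
- B(a) gives all four entries $\parallel$. Indeed, let $X$ be $\mathrm{fin}(A)$ or $\mathcal P(A)$, and let $Y$ be $\mathrm{inj}(A)$ or $\mathrm{seq}(A)$. Then $X\le Y$ would imply $\mathrm{fin}(A)\le\mathrm{seq}(A)$, and $Y\le X$ would imply $\mathrm{inj}(A)\le\mathcal P(A)$.

**(II)** The four arrangements are realized by $A=\omega$, B(b), B(d) and B(c), respectively. By A(3) and A(4), the only other candidate is $\mathcal P(A)<\mathrm{inj}(A)\approx\mathrm{seq}(A)$. In that case (E3) gives $\omega\le A\le\mathcal P(A)$, which contradicts A(2). ∎
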